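\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\Psic}{\Psi^{\rm comp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A fixed-time proof of the resolvent estimate in chaotic scattering}
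\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonnenmacher and Zworski showed that if the trapped set of a semiclassical
scattering operator is hyperbolic, and a certain topological pressure is negative,
then the resolvent continues to a strip below the real axis with a polynomial bound.
We give a short proof in which waves are described only to leading order, and only
for a time independent of $h$. The modulus of the coherent state kernel of the
propagator is dominated by a randomly perturbed classical transfer operator, and
Schur's test does the rest. The exponent in the bound is slightly improved.
\end{abstract}

\keywords{Scattering resonances, topological pressure, coherent states, resolvent estimates}

\maketitle

\section{Statement of Results}\label{s:in}

In this note we give a short proof of the theorem of Nonnenmacher and Zworski
\cite{NZ1,NZ2} on the resonance free strip, and on the size of the resolvent in
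that strip, for operators with a thin hyperbolic trapped set. The proof covers
their full class of operators and uses none of their estimates.

The basic example is
\[
P=P(h)=-h^2\Delta_g+V(x)\quad\text{on }\RR^n,
\]
with $g$ Euclidean and $V=-1$ outside a compact set. The general class is that of
\cite[\S3.2]{NZ1}. After a shift and a rescaling of the energy it is described as
follows. Outside a compact set, the manifold $X$ consists of finitely many
\emph{ends} $\RR^n\setminus B(0,R_0)$. The operator $P=p^w+hp_1^w$ is self-adjoint
on $L^2(X)$, with $p,p_1\in S(\la\xi\ra^2)$ and $p_1$ depending smoothly on
$h\in(0,1]$. The real symbol $p$ satisfies $p\ge\la\xi\ra^2/C$ for large $|\xi|$,
and $dp\neq0$ on $p^{-1}(0)$. On the ends
\[
P=\sum_{|\alpha|\le2}a_\alpha(x;h)(hD_x)^\alpha,\qquad
\sum_{|\alpha|\le2}a_\alpha(x;h)\xi^\alpha\longrightarrow\xi^2-1
\quad\text{as }|x|\to\infty .
\]
The coefficients extend holomorphically to a complex conic neighbourhood of the
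ends, where the convergence persists and is uniform in $h$. Long range
perturbations are thus allowed. For $\chi\in\CIc(X)$, the operator
$\chi(P-z)^{-1}\chi$ continues meromorphically from $\Im z>0$ across the real axis
near $0$. Its poles are the resonances.

Their location is governed by the flow $\Phi^t=\exp tH_p$ and by the trapped set
\[
K=\{\rho\in p^{-1}(0):\ (\Phi^t\rho)_{t\in\RR}\text{ is bounded}\}.
\]
When $K$ is empty there are no resonances within distance $\cO(h)$ of the real axis
near $0$ \cite{Ma}. We assume that $K$ is nonempty and \emph{hyperbolic}: there is a
continuous invariant splitting
\[
T_\rho\,p^{-1}(0)=\RR H_p(\rho)\oplus E^+_\rho\oplus E^-_\rho,\qquad
\|d\Phi^{\mp t}|_{E^\pm_\rho}\|\le Ce^{-t/C},\quad \rho\in K,\ t\ge0 .
\]
Fix a complete Riemannian metric on $T^*X$, with distance $d$. The unstable
Jacobian is
\[
J_t(\rho)=|\det d\Phi^t|_{E^+_\rho}|=\exp\int_0^t\varphi_+(\Phi^{t'}\rho)\,dt',
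\qquad \varphi_+\in C^0(K).
\]
A set $\cS\subset K$ is \emph{$(T,r)$-separated} if the orbits of any two of its
points are more than $r$ apart at some time in $[0,T]$. The topological pressure of
$-\varphi_+/2$ (see \cite{Wa} and \cite[\S3.3]{NZ1}) is
\begin{equation}\label{e:press}
\cP=\cP(-\varphi_+/2)=\lim_{r\to0}\,\limsup_{T\to\infty}\frac1T
\log\sup_{\cS}\sum_{\tau\in\cS}J_T(\tau)^{-1/2},
\end{equation}
where $\cS$ runs over the $(T,r)$-separated sets. The limit in $r$ is an increasing
one.

\begin{thm}
Let $P(h)$ be as above, with $K$ hyperbolic and $\cP<0$. For every
$\eps\in(0,|\cP|)$ there are $\delta(\eps),h(\eps)>0$ such that, for
$\chi\in\CIc(X)$ and $0<h<h(\eps)$, the operator $\chi(P(h)-z)^{-1}\chi$ continues
holomorphically from $\Im z>0$ to
\[
\Omega_\eps(h)=\{z:\ \Im z>h(\cP+\eps),\ |\Re z|<\delta(\eps)\}.
\]
For $z\in\Omega_\eps(h)$ with $\Im z\le0$,
\begin{equation}\label{e:main}
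\|\chi(P(h)-z)^{-1}\chi\|_{L^2\to L^2}\le C(\eps,\chi)\,h^{-1+c\,\Im z/h}\log(1/h),
\qquad c=\frac{n-1}{2|\cP+\eps/2|}.
\end{equation}
\end{thm}

For $\eps\ge|\cP|$ the strip lies in the upper half-plane and there is nothing to
prove. The absence of resonances is \cite[Theorem 3]{NZ1}. The bound is the main
result of \cite{NZ2}, which has $n$ in place of $n-1$; since $\Im z\le0$,
\eqref{e:main} implies that version. On the real axis it gives
$\cO(h^{-1}\log(1/h))$, the estimate behind the applications to local smoothing
described in \cite{NZ2}. The role of the pressure goes back to Ikawa \cite{Ik} and
Gaspard--Rice \cite{GR}, who studied convex obstacles.

The difficulty of the theorem lies in a \emph{hyperbolic dispersion estimate}. The
proofs we know in this generality, \cite[\S\S4--7]{NZ1} and its version for open
maps in \cite[\S8]{No1}, follow Anantharaman \cite{An1} and
Anantharaman--Nonnenmacher \cite{AN}. The propagator is split according to symbolic
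words of length comparable to $\log(1/h)$, and the initial state into Lagrangian
states. Each of these is followed through a WKB expansion of arbitrarily high order,
with control of the derivatives of phases and amplitudes over the whole time. A
streamlined account, for maps preserving a smooth Lagrangian foliation, is given in
\cite{An2}. The mechanism is explained in terms of a single wave packet in
\cite[\S4.1]{No2}, but the accurate description of a packet over logarithmic times is
itself a substantial problem \cite{CR,Ta}.

We avoid long times by discarding all phases after one step of fixed length. What
is then iterated is an inequality between nonnegative functions on phase space, and
iteration creates no further errors. The dispersion estimate is proved in
\S\ref{s:disp} from Egorov's theorem, the overlap formula for two Gaussians, and the
invariance of unstable cones. It needs no Lagrangian states, symbolic dynamics,
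invariant manifolds or structural stability. In \S\ref{s:res} we deduce the theorem
by summing a geometric series. There the complex scaling angle is a constant multiple
of $h$, which makes the microlocal weight of \cite{NZ1,NZ2} unnecessary.

The individual ingredients have their own history. The Gaussian approximation at
fixed time is due to Hepp \cite{He} and Hagedorn \cite{Ha}. Bounds on wave packet
kernels in terms of singular values appear in Cordero--Nicola--Trapasso \cite{CNT},
and kernel bounds combined with Schur's test are used for Anosov systems by
Faure--Tsujii \cite{FT}. The norm \eqref{e:norm} is an elementary relative of those of
Blank--Keller--Liverani \cite{BKL} and Gou\"ezel--Liverani \cite{GL}, and
Lemma~\ref{l:cl} is a form of the Bowen--Ruelle volume lemma \cite{BR}. Separating the
trapped set from infinity by propagation estimates is in the spirit of
Datchev--Vasy \cite{DV}.

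We use the standard semiclassical calculus \cite{Zw}, \cite[Appendix E]{DZ},
including the elliptic estimate and the sharp G\aa rding inequality. We write $\Psic$
for the compactly microlocalized operators, and $U(t)=e^{-itP/h}$. Egorov's theorem is
used for fixed times only: if $B\in\Psic$ and $\WF(B)\subset\{|p|<1/2\}$, then
\begin{equation}\label{e:egorov}
U(-t)BU(t)=B_t+\cO_{L^2\to L^2}(h^\infty),\qquad
\sigma(B_t)=\sigma(B)\circ\Phi^t,\quad \WF(B_t)=\Phi^{-t}\WF(B),
\end{equation}
with $B_t\in\Psic$, locally uniformly in $t$. Two more standard results, on complex
scaling and on propagation of singularities, are stated in \S\ref{s:res}.

\section{The hyperbolic dispersion estimate}\label{s:disp}

We first quantize cutoffs near $K$ by means of coherent states. Choose finitely many
coordinate patches $X_j$ and real $\chi_j\in\CIc(X_j)$ with $\sum\chi_j^2\le1$, and with
equality over a relatively compact open neighbourhood $\cV_0\Subset\{|p|<1/2\}$ of $K$.
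Let $X_j'\subset X_j$ be a compact neighbourhood of $\supp\chi_j$. We regard functions as
half-densities, so that the charts act isometrically on $L^2$. For
$\rho=(x_0,\xi_0)\in T^*X_j'$ put, in the $j$th chart,
\[
e_{j,\rho}=\chi_j\,g_\rho,\qquad
g_\rho(x)=(\pi h)^{-n/4}e^{i\xi_0\cdot(x-x_0)/h-|x-x_0|^2/2h},
\]
and put $e_{j,\rho}=0$ for other $\rho$. Let $d\mu=(2\pi h)^{-n}d\rho$, where $d\rho$ is
the Liouville measure. Given $a\in\CIc(\cV_0;[0,1])$, define
\begin{equation}\label{e:A}
\cT u(j,\rho)=\sqrt{a(\rho)}\,\la u,e_{j,\rho}\ra,\qquad A=\cT^*\cT,
\end{equation}
where the target of $\cT$ is $\bigoplus_jL^2(d\mu)$. On $\RR^n$ we have
$\int|\la u,g_\rho\ra|^2d\mu=\|u\|^2$, and so $\|\cT\|\le1$. Modulo $\cO(h^\infty)$, $A$ is
the sum of the anti-Wick quantizations of $a$ in the charts, multiplied on both sides by
$\chi_j$. Hence
\begin{equation}\label{e:WFA}
A\in\Psic,\qquad\sigma(A)=a,\qquad\WF(A)\subset\supp a,\qquad\WF(I-A)\subset\supp(1-a).
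\end{equation}

\begin{prop}\label{p:disp}
Let $\lambda<-\cP$. There are $T,C,h_0>0$ and an open neighbourhood $\cV\subset\cV_0$ of
$K$ such that, for $a\in\CIc(\cV;[0,1])$, $h<h_0$ and all integers $N\ge0$,
\begin{equation}\label{e:disp}
\|(AU(T))^N\|_{L^2\to L^2}\le\min\big(1,\ Ch^{-(n-1)/2}e^{-\lambda NT}\big).
\end{equation}
\end{prop}

Here is the reason to expect this. A coherent state fills one cell of phase space, of
diameter $\sqrt h$. At time $T$ it is spread over about $J_T$ cells, with amplitude
$J_T^{-1/2}$ in each. Once phases are forgotten, $U(T)$ therefore acts as $J_T^{1/2}$
times a Markov operator, namely the flow followed by a small random kick. Integrals over
unstable discs are insensitive to the kick, and composition with the flow divides them
by $J_T$. What remains is the sum in \eqref{e:press}. The next two lemmas make the two
halves of this argument precise.

For $\rho,\rho'\in\cV_0$ let
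\[
k_T(\rho',\rho)=\sum_{i,j}|\la U(T)e_{j,\rho},e_{i,\rho'}\ra|.
\]
Let $D_T(\rho)=\max_{0\le q\le2n}\|\wedge^qd\Phi^T(\rho)\|$. This is the product of those
singular values of $d\Phi^T(\rho)$ which exceed $1$.

\begin{lem}\label{l:qu}
There is a constant $C_0$ such that the following holds for each fixed $T$ and all
sufficiently small $h$. First, for every $N$,
\begin{equation}\label{e:decay}
k_T(\rho',\rho)\le C_{T,N}\big\la d(\rho',\Phi^T\rho)/\sqrt h\big\ra^{-N}.
\end{equation}
Second, there are a measure $m$ of total mass at most $C_0$ and a measurable family of
smooth maps $\Psi_\alpha:\cV_0\to T^*X$, uniformly within $\cO(h^{1/4})$ of $\Phi^T$ in
$C^1$, such that
\begin{equation}\label{e:dom}
\int k_T(\rho',\rho)F(\rho')\,d\mu(\rho')\le
D_T(\rho)^{1/2}\int F(\Psi_\alpha\rho)\,dm(\alpha)+\cO(h^\infty)\int F\,d\rho'
\end{equation}
for all $\rho\in\cV_0$ and all Borel $F\ge0$ vanishing outside $\cV_0$.
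\end{lem}

The important point is that $C_0$ does not depend on $T$.

\begin{proof}
Fix $i,j$ and put $\rho_T=\Phi^T\rho$, $v=U(T)e_{j,\rho}$. All $\cO(\cdot)$ terms may depend
on $T$, and they are uniform in $\rho,\rho'$.

Call $L$ a \emph{test operator at} $\rho$ if its principal symbol vanishes at $\rho$, and
$L$ is a constant plus an element of $\Psic$ with wave front set in $\{|p|<1/2\}$. The
substitution $x=x_0+\sqrt h\,x'$, with the oscillation $e^{i\xi_0\cdot x/h}$ removed, turns
$g_\rho$ into a fixed Gaussian. It turns a test operator at $\rho$ into $\sqrt h$ times an
operator uniformly bounded on Schwartz space. So a product of $N$ test operators at $\rho$,
taken from a bounded set, maps $e_{j,\rho}$ to $\cO(h^{N/2})$. By \eqref{e:egorov},
\begin{equation}\label{e:test}
\|L_1\cdots L_Nv\|=\cO(h^{N/2})\qquad\text{for test operators $L_1,\dots,L_N$ at }\rho_T .
\end{equation}
For real $\ell\in\CIc(\{|p|<1/2\})$, take the self-adjoint operator
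$L=\Op(\ell)-\ell(\rho_T)$ and put $t=\ell(\rho')-\ell(\rho_T)$. Then $L-t$ is a test
operator at $\rho'$. Expanding $t^N=(L-(L-t))^N$ gives
\[
|t|^N|\la v,e_{i,\rho'}\ra|\le\sum_{q=0}^N\binom Nq\|L^qv\|\,\|(L-t)^{N-q}e_{i,\rho'}\|
=\cO(h^{N/2}).
\]
Letting $\ell$ run through the components of an embedding of a neighbourhood of
$\overline{\cV_0}\cup\Phi^T\overline{\cV_0}$ in Euclidean space proves \eqref{e:decay}.

In particular, the region $d(\rho',\rho_T)>h^{1/4}$ contributes only to the last term of
\eqref{e:dom}. In the remaining region we may assume that $\rho$ lies in a compact subset of
the $j$th chart, and that $\rho_T,\rho'$ lie in a compact subset of the $i$th chart, both
subsets being independent of $T$. Let $S$ be the matrix of $d\Phi^T(\rho)$ in these charts, and
define $Q=Q(\rho)$ and $\omega\in\RR^{2n}$ by
\[
Q=\tfrac12(I+SS^t),\qquad\rho'=\rho_T+\sqrt h\,Q^{1/2}\omega .
\]
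Since $Q\ge1/2$, we have $|\omega|=\cO(h^{-1/4})$. We claim that
\begin{equation}\label{e:gauss}
|\la v,e_{i,\rho'}\ra|\le(\det Q)^{-1/4}e^{-|\omega|^2/4}+\cO(h^{1/2}).
\end{equation}

This is the usual Gaussian approximation, and we recall the argument. The Weyl
quantizations of $\zeta_q=(x-x_0)_q+i(\xi-\xi_0)_q$, $1\le q\le n$, annihilate $g_\rho$. Let
$\tilde\zeta_q$ be the linearization of $\zeta_q\circ\Phi^{-T}$ at $\rho_T$. Let $\phi$ be a
cutoff to a small neighbourhood of $\rho_T$, equal to $1$ near $\rho_T$, and put
$\tilde v=\phi^w\chi_iv=\chi_iv+\cO(h^\infty)$. By \eqref{e:egorov}, the quantization of
$\phi\chi_i\,(\zeta_q\circ\Phi^{-T})$ maps $v$ to $\cO(h)$. This symbol differs from
$\phi\chi_i\tilde\zeta_q$ by a sum of products of two symbols vanishing at $\rho_T$. Hence
\eqref{e:test} gives $\|\tilde\zeta_q^w\tilde v\|=\cO(h)$.

The operator $\sum_q(\tilde\zeta_q^w)^*\tilde\zeta_q^w$ is conjugate to
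$-h^2\Delta+|x|^2-nh$ by a phase space translation and a metaplectic operator. Its kernel is
spanned by a normalized Gaussian $\tilde g$, and the rest of its spectrum lies in
$[2h,\infty)$. It follows that $\chi_iv=\la\chi_iv,\tilde g\ra\tilde g+\cO(h^{1/2})$. The Wigner
functions of $\tilde g$ and $g_{\rho'}$ are the normal densities with means $\rho_T$, $\rho'$
and covariances $\frac h2SS^t$, $\frac h2I$. Moyal's formula says that
$|\la\tilde g,g_{\rho'}\ra|^2$ is $(2\pi h)^n$ times the integral of their product, that is,
$(\det Q)^{-1/2}e^{-|\omega|^2/2}$. This proves \eqref{e:gauss}.

By \eqref{e:decay}, the left side of \eqref{e:gauss} is also $\cO(\la\omega\ra^{-4n-2})$.
Taking a geometric mean, we can replace the error in \eqref{e:gauss} by
$\cO(h^{1/4})\la\omega\ra^{-2n-1}$. So for $h$ small, depending on $T$,
\[
|\la v,e_{i,\rho'}\ra|\,d\mu(\rho')\le C(\det Q)^{1/4}\la\omega\ra^{-2n-1}d\omega
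\le C'D_T(\rho)^{1/2}\la\omega\ra^{-2n-1}d\omega ,
\]
with $C,C'$ independent of $T$. Here we used $d\mu(\rho')=(2\pi)^{-n}(\det Q)^{1/2}d\omega$,
the inequality $(\det Q)^{1/2}\le\max_q\|\wedge^qS\|$, and the equivalence of the Euclidean and
Riemannian metrics on the two fixed compact sets.

Now take $\alpha=(i,j,\omega)$ with $|\omega|\le\cO(h^{-1/4})$, let $m$ be
$C'\la\omega\ra^{-2n-1}d\omega$ for each pair $(i,j)$, and put
\[
\Psi_\alpha(\rho)=\Phi^T\rho+\sqrt h\,\psi_{ij}(\rho)\,Q(\rho)^{1/2}\omega .
\]
The smooth cutoff $\psi_{ij}$ is independent of $h$. It equals $1$ when $\rho$ and $\rho_T$ lie
in the two compact sets above, and it is compactly supported where both charts apply.
Outside its support, $\Psi_\alpha=\Phi^T$. Summing over $i,j$ gives \eqref{e:dom}.
\end{proof}

We turn to the classical dynamics, starting with some linear algebra on $K$. The space
$E^+\oplus E^-$ is a complement of $\RR H_p$ in $Tp^{-1}(0)$, so it is symplectic. The
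subspaces $E^\pm$ are isotropic, because the flow contracts them in one time direction. They
are therefore dual to each other, of dimension $n-1$, and
\begin{equation}\label{e:dual}
|\det d\Phi^{-t}|_{E^-_{\Phi^t\sigma}}|\asymp J_t(\sigma),\qquad\sigma\in K,
\end{equation}
uniformly in $t$. The symplectic orthogonal $E^0$ of $E^+\oplus E^-$ is an invariant plane
containing $H_p$. As the flow preserves $H_p$ and $dp$, it acts on $E^0$ by shears, whose size
is additive in time. With $E^{cs}=E^0\oplus E^-$ we thus have
\begin{equation}\label{e:cs}
T_\sigma(T^*X)=E^+_\sigma\oplus E^{cs}_\sigma,\qquad
\|d\Phi^t|_{E^{cs}_\sigma}\|\le C(1+t),\qquad
D_t(\sigma)\le C(1+t)^{n+1}J_t(\sigma)
\end{equation}
for $t\ge0$. The last bound follows from the second, since $\dim E^{cs}=n+1$ and the singular
values of $d\Phi^t|_{E^+}$ are bounded below.

Near $\sigma\in K$ we use the exponential coordinates $(y,s)\in E^+_\sigma\oplus E^{cs}_\sigma$.
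A Borel set $G$ in this chart is a \emph{$\kappa$-graph at $\sigma$} if
\[
|s-s'|\le\kappa|y-y'|\qquad\text{for all }(y,s),(y',s')\in G .
\]
No smoothness or connectedness is required. The coordinate $y$ is injective on $G$, so $G$
carries the Lebesgue measure $dy_\sigma$ of $E^+_\sigma$. Given a small $r>0$, define for Borel
$F\ge0$
\begin{equation}\label{e:norm}
\|F\|_+=\sup\Big\{\int_GF\,dy_\sigma:\ \sigma\in K,\ \
G\subset B(\sigma,3r)\text{ is a $1$-graph at }\sigma\Big\}.
\end{equation}
Note that $\|1\|_+<\infty$.

\begin{lem}\label{l:cl}
Let $\eta>0$. If $r$ is small enough, then for every sufficiently large $T$ there is an open
neighbourhood $\cV$ of $K$, contained in finitely many balls $B(\tau,2r)$ with $\tau\in K$,
such that
\[
\big\|1_{\cV}\,D_T^{1/2}\,F\circ\Psi\big\|_+\le4e^{(\cP+3\eta)T}\|F\|_+
\]
for all Borel $F\ge0$ and all maps $\Psi$ sufficiently close to $\Phi^T$ in $C^1(\cV_0)$.
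\end{lem}

\begin{proof}
To compare measures we use one elementary fact. A map between subsets of $\RR^{n-1}$ which
multiplies all distances by at least $\beta$ multiplies Lebesgue measure by at least
$\beta^{n-1}$, because its inverse is $\beta^{-1}$-Lipschitz.

By \eqref{e:cs} we can choose $t_0\ge1$ with
$\|d\Phi^t|_{E^{cs}}\|\,\|(d\Phi^t|_{E^+})^{-1}\|\le1/8$ for $t\ge t_0$. For small $r$ the balls
$B(\sigma,3r)$, $\sigma\in K$, lie in $\cV_0$, and the following hold for $\sigma,\tau\in K$.
\begin{enumerate}
\item[(i)] If $d(\sigma,\tau)\le5r$, then $|\varphi_+(\sigma)-\varphi_+(\tau)|\le\eta$. Moreover,
a $1$-graph at $\sigma$ contained in $B(\sigma,3r)$ is a $2$-graph at $\tau$, and
$dy_\sigma\le2\,dy_\tau$ on it.
\item[(ii)] If $t\in[t_0,2t_0]$ and $G\subset B(\tau,2r)$ is a $2$-graph at $\tau$, then $\Phi^tG$
is a $\frac12$-graph at $\Phi^t\tau$, and
$dy_\tau\le e^{\eta t}J_t(\tau)^{-1}(\Phi^t)^*dy_{\Phi^t\tau}$ on $G$.
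\end{enumerate}
Property (i) follows from the continuity of $\varphi_+$ and of the splitting, since the change
of coordinates is $C^1$-close to an isometry. For (ii), let $L^+$ and $L^{cs}$ be the two blocks
of $d\Phi^t(\tau)$. A chord $(\Delta y,\Delta s)$ of $G$ is sent to
\[
(\Delta y',\Delta s')=(L^+\Delta y,\,L^{cs}\Delta s)+\cO(r)|\Delta y|,\qquad
\text{where }|L^{cs}\Delta s|\le\tfrac14|L^+\Delta y| .
\]
Hence $|\Delta s'|\le\frac12|\Delta y'|$ and $|(L^+)^{-1}\Delta y'|\ge(1-\cO(r))|\Delta y|$. As
$|\det L^+|=J_t(\tau)$, this gives (ii).

Let $\cS\subset K$ be a maximal $(T,r)$-separated set. It is finite, and for large $T$ the
definition \eqref{e:press} gives
\begin{equation}\label{e:sum}
\sum_{\tau\in\cS}J_T(\tau)^{-1/2}\le e^{(\cP+\eta)T}.
\end{equation}
For $\tau\in\cS$ consider the open set
\[
\cV_\tau=\Big\{\rho:\ \max_{0\le t\le T}d(\Phi^t\rho,\Phi^t\tau)<2r,\ \
D_T(\rho)<e^{2\eta T}J_T(\tau)\Big\},
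\]
and let $\cV$ be the union of these sets. By maximality, each $\sigma\in K$ satisfies the first
condition for some $\tau$. Then $J_T(\sigma)\le e^{\eta T}J_T(\tau)$ by (i), so \eqref{e:cs} gives
the second condition when $T$ is large. Thus $K\subset\cV$.

Let $G\subset B(\sigma,3r)$ be a $1$-graph at $\sigma$, and let $G_\tau=G\cap\cV_\tau$ be nonempty.
Divide $[0,T]$ into intervals with lengths in $[t_0,2t_0]$. Apply (i) once, and then (ii) on each
interval. We find that $\Phi^TG_\tau\subset B(\Phi^T\tau,2r)$ is a $\frac12$-graph at
$\Phi^T\tau$, and that
\[
dy_\sigma\le2e^{\eta T}J_T(\tau)^{-1}(\Phi^T)^*dy_{\Phi^T\tau}\quad\text{on }G_\tau .
\]
In coordinates, $\Phi^T$ is bi-Lipschitz on $\cV_\tau$, while $\Psi-\Phi^T$ is small there and has
a small Lipschitz constant. Replacing $\Phi^T$ by $\Psi$ therefore changes each chord of the image
by an arbitrarily small fraction of its length. So $\Psi G_\tau$ is a $1$-graph at $\Phi^T\tau$
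contained in $B(\Phi^T\tau,3r)$, and the last inequality holds for $\Psi$ with $4$ in place of $2$.
Consequently
\[
\int_{G_\tau}D_T^{1/2}\,F\circ\Psi\;dy_\sigma\le
e^{\eta T}J_T(\tau)^{1/2}\cdot4e^{\eta T}J_T(\tau)^{-1}\|F\|_+ .
\]
It remains to sum over $\tau$ using \eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:disp}]
Define $\eta>0$ by $\cP+4\eta=-\lambda$. Take $r$, $T$ and $\cV$ from Lemma~\ref{l:cl}, with $T$ so
large that $e^{\eta T}\ge4C_0+1$. From now on $T$ is fixed. For $F\ge0$ put
\[
\cL F(\rho)=1_\cV(\rho)\int_\cV k_T(\rho',\rho)F(\rho')\,d\mu(\rho').
\]
In each of the balls $B(\tau,2r)$ covering $\cV$, the slices $s=\mathrm{const}$ are $1$-graphs.
Integrating first in $y$, we get $\int_\cV F\,d\rho\le C\|F\|_+$. Lemmas \ref{l:qu} and \ref{l:cl}
then show that, for small $h$,
\begin{equation}\label{e:contr}
\|\cL F\|_+\le\big(4C_0e^{(\cP+3\eta)T}+\cO(h^\infty)\big)\|F\|_+\le e^{-\lambda T}\|F\|_+ .
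\end{equation}

The same slices give a pointwise bound. If $\Phi^T\rho\notin B(\tau,3r)$, then by \eqref{e:decay}
the ball $B(\tau,2r)$ contributes $\cO(h^\infty)\|F\|_+$ to $\cL F(\rho)$. Otherwise let
$(y_0,s_0)$ be the coordinates of $\Phi^T\rho$. The contribution is then at most
\[
Ch^{-n}\|F\|_+\int_{\RR^{n+1}}\big\la(s-s_0)/\sqrt h\big\ra^{-n-2}ds=C'h^{-(n-1)/2}\|F\|_+ .
\]
Using this once and \eqref{e:contr} $N-1$ times, we obtain
\begin{equation}\label{e:rows}
\sup\cL^N1\le Ch^{-(n-1)/2}e^{-\lambda NT},\qquad N\ge1,
\end{equation}
with $C$ independent of $N$ and $h$.

Now let $\cM=\cT U(T)\cT^*$. Its kernel is
$\sqrt{a(\rho')a(\rho)}\,\la U(T)e_{j,\rho},e_{i,\rho'}\ra$. By the triangle inequality, the kernel
of $\cM^N$ satisfies
\[
\sum_i\int|\cM^N(i,\rho';j,\rho)|\,d\mu(\rho')\le\cL^N1(\rho).
\]
The adjoint $\cM^*=\cT U(-T)\cT^*$ is the same operator for $-P$. The two lemmas apply to it as
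well, with $E^+$ and $E^-$ exchanged. The pressure is unchanged by \eqref{e:dual}, since $\Phi^T$
maps the separated sets of the flow to those of the reversed flow. We take $T$ large enough for both
time directions and intersect the two neighbourhoods $\cV$. Then both the row and the column
integrals of $|\cM^N|$ are bounded by the right side of \eqref{e:rows}, and by Schur's test so is
$\|\cM^N\|$. Finally,
\[
(AU(T))^{N+1}=\cT^*\cM^N\cT\,U(T),\qquad\|\cT\|\le1,
\]
and \eqref{e:disp} follows.
\end{proof}

\section{Resolvent estimates}\label{s:res}

Fix $\eps\in(0,|\cP|)$, put $\lambda=|\cP|-\eps/2$, and take $T$ and $\cV$ from
Proposition~\ref{p:disp}. We consider $z$ with
\begin{equation}\label{e:z}
|\Re z|\le\delta,\qquad0\le\nu:=-\Im z/h\le\lambda-\eps/2,
\end{equation}
where $\delta\le1/8$ is chosen below. All estimates will be uniform in $z$.

We first choose the cutoff $a$. Extend $|x|$ from the ends to $X$, with values at most $R_0$ on the
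compact part, and write $\hat x=x/|x|$. By Cauchy's inequalities,
$\partial_x^\beta(p-\xi^2+1)=o(|x|^{-|\beta|})\la\xi\ra^2$. Hence, as $|x|\to\infty$ in
$\{|p|\le1/2\}$,
\begin{equation}\label{e:inf}
\begin{gathered}
\xi^2=1+p+o(1),\qquad H_p^2|x|^2=8\xi^2+o(1),\qquad H_p|x|=2\hat x\cdot\xi+o(1),\\
|x|\,H_p(\hat x\cdot\xi)=2\xi^2-2(\hat x\cdot\xi)^2+o(1).
\end{gathered}
\end{equation}
Fix $R_1>R_0$ such that $H_p^2|x|^2\ge1$ for $|x|\ge R_1$, $|p|\le1/2$. A trajectory which at some
time has $|x|\ge R_1$ and $H_p|x|\le0$ tends to infinity in the past. Integrating the second formula
in \eqref{e:inf} shows that $\hat x\cdot\xi\to-\sqrt{1+p}$ along it as $t\to-\infty$.

Let $\Gamma$ be the set of points of $\{|p|\le2\delta\}$ whose backward trajectories are bounded. By
what we have just said, $\Gamma$ is closed, and $H_p|x|>0$ on $\Gamma\cap\{|x|\ge R_1\}$. The compact
sets
\[
\Lambda_t=\Phi^{-t}\big(\Gamma\cap\{|x|\le R_1\}\big)
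\]
therefore decrease with $t$, and $\Lambda_t\subset\{|x|<R_1\}$ for $t>0$. Every backward trajectory
in $\Gamma$ enters each of them. Their intersection is the trapped set in $\{|p|\le2\delta\}$, which
decreases to $K$ as $\delta\to0$. So we can fix $\delta$, and then $t_1$, such that
$\Lambda_{t_1}\subset\cV$.

The closed set $Z=\Phi^{-t_1}(\Gamma\cap\{|x|\ge R_1\})$ does not meet $\Lambda_{t_1+T}$. Choose
$a\in\CIc(\cV\setminus Z;[0,1])$ equal to $1$ near $\Lambda_{t_1+T}$, and define $A$ by \eqref{e:A}.
Since $\Gamma\cap\supp a\subset\Lambda_{t_1}$,
\begin{equation}\label{e:noreturn}
\Gamma\cap\Phi^{-T}(\supp a)\cap\supp(1-a)=\emptyset .
\end{equation}

Next we recall complex scaling. Take $R>R_1$ large, with $\supp\chi$ and the sets
$\Phi^{-t}(\supp a)$, $0\le t\le T$, lying over $\{|x|<R\}$. Let $\gamma_0$ be smooth and
nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\theta>0$, let
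$P_\theta$ be the operator on $X$ obtained by deforming the ends to the contour
$x\mapsto e^{i\theta\gamma_0(|x|/R)}x$. We use the following facts, valid for each fixed $h$; see
\cite[\S3]{SZ} and \cite[\S5]{Sj}, or the review in \cite[\S3.4]{NZ1}. For $|z|<1/2$ with
$\arg(1+z)>-2\theta$, the operator $P_\theta-z:H^2_h\to L^2$ is Fredholm of index zero. The points
where it is not invertible form a discrete set, independent of $R$, and
\begin{equation}\label{e:cs-res}
\chi(P_\theta-z)^{-1}\chi\quad\text{is the meromorphic continuation of}\quad\chi(P-z)^{-1}\chi .
\end{equation}

We take $\theta=Mh$ with $M=2|\cP|+2$, so that these facts apply in the region \eqref{e:z}. Expanding
in $\theta$ and using Cauchy's inequalities, we get
\[
P_\theta=P-ihW .
\]
Here $W$ is a second order semiclassical differential operator whose coefficients vanish for
$|x|\le R$ and are bounded, with all derivatives, uniformly in $h$. For $|x|\ge2R$ the deformation is
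$(x,\xi)\mapsto(e^{i\theta}x,e^{-i\theta}\xi)$, so the symbol of $W$ there is
$w=M(2\xi^2+o(1)\la\xi\ra^2)+\cO(h)$. For large $R$ and small $h$ this gives
\begin{equation}\label{e:damp}
\Re w\ge M/2\ge\nu+1\quad\text{on }\{|x|\ge2R,\ |p|\le1/2\}.
\end{equation}
Thus $P_\theta$ has the real principal symbol $p$, and the scaling acts as a damping term of lower
order. The sign of $w$ for $R<|x|<2R$ plays no role.

Let $u\in H_h^2$ and $f=(P_\theta-z)u$. We write $Y\lesssim Y'$ for
$Y\le C(Y'+h^n\|u\|_{H^2_h})$. The elliptic estimate and propagation of singularities
\cite[Theorems E.33 and E.47]{DZ} give the following. Let $B\in\Psic$, and let $B',B''$ have symbols
in $S(1)$. If the backward trajectory of each point of $\WF(B)\cap\{|p|\le2\delta\}$ meets the elliptic
set of $B'$ or of $B''$, then
\begin{equation}\label{e:prop}
\|Bu\|\lesssim\|B'u\|+\|B''u\|+h^{-1}\|f\| .
\end{equation}

The next lemma uses neither hyperbolicity nor the pressure condition.

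\begin{lem}\label{l:out}
For small $h$,
\begin{align}
\|Bu\|&\lesssim h^{-1}\|f\|\qquad\text{if }B\in\Psic,\ \WF(B)\cap\Gamma=\emptyset,\label{e:out}\\
\|u\|_{H_h^2}&\lesssim\|Au\|+h^{-1}\|f\| .\label{e:glob}
\end{align}
\end{lem}

\begin{proof}
Let $b\in S(1)$ be real and supported in $\{|x|\ge2R,\ |p|\le1/2\}$. Let $\tilde b\in S(1)$ equal $1$
on a uniform neighbourhood of $\supp b$. Pair the identity
\[
(P_\theta-z)\Op(b)u=\Op(b)f+[P_\theta,\Op(b)]u
\]
with $\Op(b)u$ and take imaginary parts. The left side gives
$-h\Re\la(W-\nu)\Op(b)u,\Op(b)u\ra$, and the commutator is $\frac hi\Op(H_pb)+\cO(h^2)$. By
\eqref{e:damp} and the sharp G\aa rding inequality,
\begin{equation}\label{e:comm}
\begin{split}
\|\Op(b)u\|^2\le{}&\Re\la\Op(bH_pb)u,u\ra+Ch^{-1}\|f\|\,\|\Op(b)u\|\\
&+Ch\|\Op(\tilde b)u\|^2+\cO(h^\infty)\|u\|^2 .
\end{split}
\end{equation}

We apply this first to symbols
\[
b=\beta(\hat x\cdot\xi)\,\gamma(|x|)\,\psi(p),\qquad 0\le\beta,\gamma,\psi\le1 .
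\]
Here $\beta$ is nonincreasing, equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[-\frac14,\infty)$.
The function $\gamma$ is nondecreasing, equal to $0$ on $[0,2R]$ and to $1$ on $[3R,\infty)$. Finally
$\psi\in\CIc((-\frac12,\frac12))$ equals $1$ on $[-\frac13,\frac13]$. For large $R$, \eqref{e:inf} shows
that $H_pb\le0$. Another use of G\aa rding's inequality in \eqref{e:comm} gives
\[
\|\Op(b)u\|\lesssim h^{-1}\|f\|+h^{1/2}\|\Op(\tilde b)u\| .
\]
Choose $b_0,\dots,b_{2n}$ of this form, with $b_{q+1}=1$ on a uniform neighbourhood of $\supp b_q$.
Iterating the last inequality, we obtain $\|\Op(b_0)u\|\lesssim h^{-1}\|f\|$.

If $|p(\rho)|\le2\delta$ and $\rho\notin\Gamma$, then $\hat x\cdot\xi$ tends to
$-\sqrt{1+p}<-\frac12$ along the backward trajectory of $\rho$. That trajectory therefore enters
$\{b_0=1\}$, and \eqref{e:prop} gives \eqref{e:out}. Backward trajectories in $\Gamma$ enter
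$\Lambda_{t_1+T}$, where $a=1$. So \eqref{e:prop} also gives
\begin{equation}\label{e:loc}
\|Bu\|\lesssim\|Au\|+h^{-1}\|f\|\qquad\text{for every }B\in\Psic .
\end{equation}

Now apply \eqref{e:comm} to $b=\gamma(|x|)\psi(p)$. Let $b'\in\CIc(T^*X)$ equal $1$ near the compact set
$\{|x|\le3R,\ |p|\le1/2\}$, which contains the support of $H_pb$. Then
\[
\|\Op(b)u\|\lesssim\|\Op(b')u\|+h^{-1}\|f\|+h^{1/2}\|u\| .
\]
Since $b^2+b'^2+|p-z|^2\ge\la\xi\ra^4/C$ on $T^*X$, ellipticity gives
\[
\|u\|_{H_h^2}\lesssim\|\Op(b)u\|+\|\Op(b')u\|+\|f\| .
\]
We combine these two bounds with \eqref{e:loc} for $B=\Op(b')$, and absorb the term $h^{1/2}\|u\|$. This
proves \eqref{e:glob}.
\end{proof}

\begin{proof}[Proof of the Theorem]
It remains to estimate $Au$. Since $(P-z)u=f+ihWu$, integrating the derivative of $e^{itz/h}AU(t)u$
over $[0,T]$ gives
\begin{equation}\label{e:duh}
\big(I-e^{iTz/h}AU(T)\big)Au=e^{iTz/h}AU(T)(I-A)u+\frac ih\int_0^Te^{itz/h}AU(t)(f+ihWu)\,dt .
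\end{equation}
By \eqref{e:egorov} and \eqref{e:WFA}, we have $AU(T)(I-A)=U(T)B+\cO(h^\infty)$, where $B\in\Psic$ and
\[
\WF(B)\subset\Phi^{-T}(\supp a)\cap\supp(1-a).
\]
In view of \eqref{e:noreturn}, the estimate \eqref{e:out} applies to $B$. Also,
$\|AU(t)Wu\|=\cO(h^\infty)\|u\|_{H^2_h}$ for $0\le t\le T$, by \eqref{e:egorov} and the choice of $R$. So
the norm of the right side of \eqref{e:duh} is $\lesssim h^{-1}\|f\|$.

The operator on the left is inverted by its Neumann series. Let $t_E=c\log(1/h)$, where
$c=(n-1)/2\lambda$ is the constant in \eqref{e:main}. Then $h^{-(n-1)/2}=e^{\lambda t_E}$. By
Proposition~\ref{p:disp} and the inequality $\lambda-\nu\ge\eps/2$,
\[
\begin{split}
\big\|\big(I-e^{iTz/h}AU(T)\big)^{-1}\big\|
&\le\sum_{NT\le t_E}e^{\nu NT}+Ce^{\nu t_E}\sum_{NT>t_E}e^{-(\lambda-\nu)(NT-t_E)}\\
&\le Ch^{-c\nu}\log(1/h).
\end{split}
\]
Together with \eqref{e:glob}, this yields
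\[
\|u\|_{H_h^2}\le Ch^{-c\nu}\log(1/h)\,\big(h^{-1}\|f\|+h^n\|u\|_{H_h^2}\big).
\]
As $c\nu\le(n-1)/2$, the last term can be absorbed for small $h$. Hence $P_\theta-z$ is injective in the
region \eqref{e:z}. Having index zero, it is invertible, and
\[
\|(P_\theta-z)^{-1}\|_{L^2\to H_h^2}\le Ch^{-1-c\nu}\log(1/h).
\]
By \eqref{e:cs-res}, this gives both the holomorphic continuation and \eqref{e:main}.

The number $\delta$ was chosen independently of $\chi$. The threshold for $h$ depends on $\chi$ only
through $R$. Since invertibility of $P_\theta-z$ does not depend on $R$, one threshold $h(\eps)$ excludes
poles for every $\chi$. For $h$ in a compact subinterval of $(0,h(\eps)]$, the bound follows from the
continuity of $(P_\theta-z)^{-1}$ in $(h,z)$, after enlarging $C(\eps,\chi)$.
\end{proof}

\begin{rem}
The power $h^{-(n-1)/2}$ in \eqref{e:disp} is paid only once, in passing from an integral over an
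$(n-1)$-dimensional graph to a pointwise bound at scale $\sqrt h$. The flow and energy directions cost
nothing. The closing remark of \cite{NZ2} anticipated this gain, up to an arbitrarily small loss, and
proposed to obtain it with energy cutoffs at a scale close to $h$. For maps preserving smooth foliations,
a gain of the same kind is obtained in \cite{An2} from the Cotlar--Stein lemma. On the other hand, our
argument ignores all cancellation between different trajectories, so it says nothing about gaps wider
than the pressure gap.
\end{rem}

\end{document}
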